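# Reduction and reconstruction of invariant differential equations through singular orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampin and Mestdag reduced a second-order system with a free and proper symmetry group to coupled equations for a shape curve and a vertical velocity. They reconstructed each solution as $c=g\cdot h$, with $h$ horizontal and $g$ a curve in the group. We remove the freeness hypothesis, for systems of any order, and allow solutions to cross singular orbits. The key fact is that the mechanical connection of any invariant metric extends smoothly to the canonical resolution of the action. There the reduced equations have at most simple poles, and the reconstruction equations have none. The theorem covers all solutions of analytic systems and all solutions of generic smooth systems. We also determine exactly the actions for which it covers all solutions of all smooth systems.

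## 1. Known results and what is new

Let $G$ act freely and properly on $M$, and fix a principal connection. Crampin and Mestdag [CM, Theorem 4] proved that an invariant second-order system reduces to a second-order equation for a curve in $M/G$, coupled to a covariant first-order equation in the adjoint bundle. A solution is recovered by a horizontal lift followed by a differential equation in $G$. The Lagrangian versions [CMR, MC] and the higher-order Lagrangian version [GHR] also assume a free action.

For non-free actions, the best results known to me are the following.

* **One orbit type.** Hochgerner [H], Hochgerner–Rainer [HR] and Perlmutter–Rodríguez-Olmos [PRO] reduce cotangent bundles by means of a connection when $M$ has a single orbit type. Iwai and Yamaoka [IY] reduce many-body systems stratum by stratum and study the collinear limit for three bodies. Lewis, Nigam and Olver [LNO] develop partial connections for general actions.
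* **First-order systems.** An invariant vector field preserves isotropy groups, so it can be reduced on each stratum [F]. This applies to a second-order system viewed on $TM$. It gives no horizontal lift in $M$, because the base curve can change orbit type.
* **Resolutions.** Iterated blow-up makes the orbit dimension locally constant [W; DK, §2.9; AM]. Alexandrino [A] equips the resolution with a new metric. Lytchak [L] showed that a resolution preserving the original transverse metric exists only for infinitesimally polar actions.
* **Lifts of curves.** Analytic curves in the orbit space of a representation of a compact group have analytic lifts [AKLM, PR]. For polar representations the lifts can be chosen horizontal [AKLM].

This paper proves three things for an arbitrary proper action.

1. The mechanical connection always extends smoothly to the resolution (Theorem A).
2. The Crampin–Mestdag theorem extends across the singular orbits, in any order, with an explicit normal form for the reduced equations (Theorem B).
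3. This extension covers every solution of analytic systems and of generic smooth systems. A condition on the isotropy representations is necessary and sufficient for it to cover all smooth systems (Theorem C).

Corollary D removes the polarity hypothesis from the analytic horizontal lifting theorem of [AKLM].

## 2. Statements

Manifolds and Lie groups are second countable, and the components of a manifold may have different dimensions. Curves are defined on open intervals.

Throughout, $G$ acts properly on the left on $M$. We fix any invariant Riemannian metric, with Levi-Civita connection $\nabla$. For $\mu\in\mathfrak g$, write $\mu\cdot m=\mu_M(m)$ for the fundamental vector field, and put $S_m=(\mathfrak g\cdot m)^\perp$. A curve $h$ is *horizontal* if $\dot h(t)\in S_{h(t)}$ for all $t$. A group written as a superscript denotes fixed points, and $K^0$ is the identity component of $K$.

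Let $J^kM$ be the manifold of $k$-jets of curves. Fix $n\ge2$ and put $P=J^{n-1}M$. An *invariant system of order $n$* is an equation
$$\nabla_t^{\,n-1}\dot c=F(j^{n-1}c),\tag{1}$$
where $F:P\to TM$ is a smooth equivariant map over $M$. Let $\Gamma_F$ be the corresponding invariant vector field on $P$. These maps $F$ form a separable Fréchet space $\mathcal F_n$ in the compact-open $C^\infty$ topology. For $n=2$, the $\Gamma_F$ are exactly the invariant second-order differential equation fields.

**The resolution.** Put $M_0=M$. Inductively, all orbits in $M_d$ have dimension at least $d$, and the union $Y_d$ of the $d$-dimensional orbits is a closed invariant submanifold (see §3). Let $M_{d+1}$ be the real projective blow-up of $M_d$ along $Y_d$; components of $M_d$ contained in $Y_d$ are discarded. The action lifts to a proper action on $M_{d+1}$, and $M_d$ is empty for $d>\dim G$. Put
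$$Y=\bigsqcup_d Y_d,\qquad Y^\circ=\{q\in Y:\dim G\cdot\beta(q)=\dim G\cdot q\},$$
where $\beta:Y\to M$ is the blow-down map. These objects depend only on the action.

We shall see that $Y^\circ$ is open and dense in $Y$. Also, $\beta$ maps $Y^\circ\cap Y_d$ diffeomorphically onto the union of the $d$-dimensional orbits of $M$. In particular $\beta:Y^\circ\to M$ is bijective.

**Theorem A.** *The spaces $\mathfrak g\cdot\beta(q)$, $q\in Y^\circ$, extend to a smooth invariant subbundle $E\subset\beta^*TM$. There is a unique smooth invariant distribution $\mathcal H$ on $Y$ which is complementary to the orbits and satisfies $T\beta(\mathcal H)\perp E$. Both are real analytic if the action and the metric are.*

By continuity $\mathfrak g\cdot\beta(q)\subset E_q$ for every $q$. So $\beta$ maps curves tangent to $\mathcal H$ to horizontal curves.

Call a smooth curve $c$ in $M$ *resolvable* if $c=\beta\circ\hat c$ for a smooth curve $\hat c$ in $Y$ which lies in $Y^\circ$ for a dense set of times. This set of times is open, so the lift $\hat c$ is unique.

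In §§3–4 we construct an *adapted slice* $\Sigma\subset Y$ at each point of $Y$. If $K$ is the isotropy group of the point, the slice comes with the following data.

* Coordinates $x=(r_1,\dots,r_p,y_0,\dots,y_p)$, with $r_j$ scalar and $y_j$ vector valued. We put $\rho_0=1$ and $\rho_j=r_1\cdots r_j$. Then $\Sigma\cap Y^\circ=\{\rho_p\ne0\}$.
* A $K$-invariant complement $\mathfrak m=\mathfrak m_0\oplus\dots\oplus\mathfrak m_p$ of $\mathfrak k$ in $\mathfrak g$.
* A smooth $\mathfrak m$-valued 1-form $a$ with $\mathcal H_x=\{X-a(X)\cdot x:X\in T_x\Sigma\}$.

For a curve $(x,\xi)$ in $\Sigma\times\mathfrak m$, put
$$D\xi=\dot\xi-[a(\dot x),\xi]_{\mathfrak m},\qquad \mathbf z=(x,\dots,x^{(n-1)},\xi,\dots,\xi^{(n-2)}).$$
The $K$-orbit of $\mathbf z$ represents a point of $J^{n-1}Y/G$ (see §5).

**Theorem B.** *In each adapted slice, the system (1) determines reduced equations*
$$\rho_{j-1}\,r_j^{(n)}=f_j^{r}(\mathbf z),\qquad \rho_j\,y_j^{(n)}=f_j^{y}(\mathbf z),\qquad \rho_j\,(D^{n-1}\xi)_j=f_j^{\xi}(\mathbf z),\qquad 0=f^\perp(\mathbf z),\tag{2}$$
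*whose right-hand sides are smooth, including where $\rho_p=0$. The last equation is absent on the components of $Y$ that lie over open strata of $M$.*

*Call $\sigma:I\to J^{n-1}Y/G$ a reduced solution if, near each time, it is represented by a smooth solution $(x,\xi)$ of (2) with $\rho_p\neq0$ for a dense set of times. Then the following hold.*

1. *The map $c\mapsto[j^{n-1}\hat c]$ is a bijection from the resolvable solutions of (1) on $I$, modulo $G$, to the reduced solutions on $I$. A reduced solution is determined by its value at any one time.*
2. *The inverse is obtained locally by solving the nonsingular equations*
$$b^{-1}\dot b=-a(\dot x),\qquad g^{-1}\dot g=\mathrm{Ad}_b\,\xi\tag{3}$$
*in $G$. The curve $h=b\cdot\beta(x)$ is horizontal, and $c=g\cdot h$.*
3. *Every resolvable curve factors on its whole interval as $c=g\cdot h$, with $g,h$ smooth and $h$ horizontal. The curve $h$ is unique up to a constant element of $G$.*

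For a free action, $Y=M$, $p=0$, and every smooth curve is resolvable. Every principal connection is orthogonal to the orbits for some invariant metric. So for free actions and $n=2$, Theorem B is the theorem of [CM], written for left actions.

It remains to decide which solutions are resolvable. A point of $M$ is *regular* if the orbit dimension is constant near it, and *singular* otherwise. A smooth curve is *non-flat* if at no time does it have the same Taylor series as a smooth curve germ contained in the singular set.

For a solution $c$, let $L_c$ be the subgroup fixing $c$ pointwise. By uniqueness for (1), it is the isotropy group of $j^{n-1}c(t)$ for every $t$. The system restricts to the totally geodesic submanifold $M^{L_c}$, on which the normalizer $N(L_c)$ acts properly. Call $c$ *reconstructible* if it is resolvable for this action. Theorem B then applies to $c$ in $M^{L_c}$, and the resulting curve $h$ is horizontal in $M$ (Lemma 4).

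Consider the following condition on the action.

> $(C_n)$ For all $m\in M$ and $u_1,\dots,u_{n-1}\in\mathfrak g\cdot m$, with common stabilizer $L\subset G_m$, the Lie algebra $(\mathfrak g_m)^L$ acts trivially on $(S_m)^L$.

**Theorem C.**

(a) *Every non-flat smooth curve is resolvable. If the action is analytic, every analytic curve is resolvable. Hence Theorem B covers all solutions of an analytic system. For an analytic curve and an analytic metric, $g$ and $h$ can be chosen analytic.*

(b) *For every proper action, there is a residual set of $F\in\mathcal F_n$ for which every solution is reconstructible.*

(c) *The following are equivalent.*

* (i) *The action satisfies $(C_n)$.*
* (ii) *Every solution of every $F\in\mathcal F_n$ is reconstructible.*
* (iii) *Every solution of every $F\in\mathcal F_n$ factors as $g\cdot h$, with $g$ continuous and $h$ a horizontal $C^1$ curve.*

**Corollary D.** *Let $V$ be any finite-dimensional orthogonal representation of a compact Lie group $G$. Let $\pi:V\to\mathbb R^k$ be given by generators of the invariant polynomials. Every analytic curve in $\pi(V)$ has a global analytic horizontal lift to $V$, unique up to a constant element of $G$.*

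## 3. Adapted slices

We use the slice theorem for proper actions [DK, Chapter 2] in the following form. Let $K=G_m$, which is compact. Suppose a neighbourhood of $0$ in a $K$-module is embedded equivariantly, with $0\mapsto m$ and with tangent space complementary to the orbit. Then a small invariant ball $U$ is a *slice*: $G\times_KU\to M$ is an open embedding. Slices exist, and can be chosen analytic for analytic actions.

If $\mathfrak m_0$ is a $K$-invariant complement of $\mathfrak k$, then $(\mu,s)\mapsto\exp(\mu)\cdot s$ is a $K$-equivariant chart near $0\in\mathfrak m_0\times U$. We call it a *tube chart*. Isotropy groups near $m$ are conjugate to subgroups of $K$.

The orbit of $s\in U$ has the same dimension as that of $m$ if $K^0$ fixes $s$, and larger dimension otherwise. So the orbits of a given dimension form a submanifold, which is closed when that dimension is minimal. The group $K^0$ fixes no line normal to this submanifold, so blowing it up raises the minimal dimension. This justifies the construction of $Y$.

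It also follows that $m$ is regular exactly when $\mathfrak g_m$ acts trivially on $S_m$. In a tube chart, the singular set is the proper algebraic subset where the rank of $\mathfrak k\ni\eta\mapsto\eta s$ is not maximal.

The centres $Y_i$ with $i<d$ lie over orbits of dimension less than $d$. Hence $M_d\to M$ is a diffeomorphism over the open set of orbits of dimension at least $d$. This gives the assertion in §2 about $\beta$ on $Y^\circ\cap Y_d$.

The following nested coordinates are standard. Ramacher [R] uses similar ones to factor the fundamental vector fields and the momentum map.

**Lemma 1.** *Let $q\in M_d$ lie over $m\in M$. Put $K_0=G_m$, and identify a slice at $m$ with a ball in $S_0=S_m$. There are $p\geq0$, unit vectors $e_1,\dots,e_p$, groups $K_0\supset\dots\supset K_p=G_q$, and orthogonal decompositions*
$$S_j=V_j\oplus W_j,\quad V_j=S_j^{K_j^0}\quad(0\le j\le p),\qquad W_{j-1}=\mathbb Re_j\oplus\mathfrak k_{j-1}e_j\oplus S_j\quad(1\le j\le p),\tag{4}$$
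*where $K_j$ is the stabilizer of $\mathbb Re_j$ in $K_{j-1}$. A ball in $\mathbb R^p\times V_0\times\dots\times V_p\times W_p$ is a slice at $q$, and on it the blow-down map is*
$$(r,y,w)\mapsto y_0+r_1\bigl(e_1+y_1+r_2(\cdots+r_p(e_p+y_p+w))\bigr).\tag{5}$$
*For $p=0$ this means $y_0+w$. If $\kappa\in K_p$, $\kappa e_j=\epsilon_je_j$ and $\epsilon_0=1$, then $\kappa$ acts by*
$$r_j\mapsto\epsilon_{j-1}\epsilon_jr_j,\qquad y_j\mapsto\epsilon_j\kappa y_j,\qquad w\mapsto\epsilon_p\kappa w.$$

*Proof.* For $d=0$, take $p=0$. Suppose the lemma holds at the image $q'\in M_d$ of $q\in M_{d+1}$. If $q'\notin Y_d$, nothing changes.

Otherwise $Y_d$ meets the slice at $q'$ in $\{w=0\}$, and $q$ is a line $\mathbb Re_{p+1}\subset W_p$. Its isotropy group is the stabilizer $K_{p+1}$ of this line. The substitution $w=r_{p+1}(e_{p+1}+s)$, with $s\perp e_{p+1}$, gives a chart of the blown-up slice in which $K_{p+1}$ acts by the stated formulas. The tangent space of $K_p\cdot q$ consists of the directions $s\in\mathfrak k_pe_{p+1}$. Restricting $s$ to the complement $S_{p+1}$ therefore gives a slice at $q$. ∎

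Now let $q\in Y_d$ and $K=K_p$. The *adapted slice* is the slice $\Sigma=\{w=0\}$ of $Y_d$. We shrink this ball whenever necessary. The group $K^0$ fixes $\Sigma$ pointwise. With $e_0=0$, define functions on $\Sigma$ by
$$z_p=e_p+y_p,\qquad z_j=e_j+y_j+r_{j+1}z_{j+1}.$$
Then $\phi:=\beta|_\Sigma=z_0$. The group $K_{l-1}^0$ fixes $e_i$ and $V_i$ for $i<l$. Hence
$$z_i=\bigl(\text{a function with values in }S_0^{K_{l-1}^0}\bigr)+r_{i+1}\cdots r_l\,z_l\qquad(0\le i<l\le p).\tag{6}$$

Put $\mathfrak k_{-1}=\mathfrak g$, and let $\mathfrak m_j$ be a $K_j$-invariant complement of $\mathfrak k_j$ in $\mathfrak k_{j-1}$. For $j\ge1$ we have $\mathfrak m_j\neq0$, since $K_{j-1}^0$ does not fix $e_j$.

For $s$ in the slice at $m$, identify $\mathfrak m_0\oplus S_0$ with $T_sM$ by $(\mu,v)\mapsto\mu\cdot s+v$. This identification is $K_0$-equivariant. Define
$$R_x:\mathfrak m\to T_{\phi(x)}M,\qquad R_x(\eta_0+\dots+\eta_p)=\eta_0+\sum_{j\ge1}\eta_jz_j.$$
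At $x=0$ it maps $\mathfrak m_j$ isomorphically onto $\mathfrak k_{j-1}e_j$ for $j\geq 1$. By (4), $R_0$ is injective, and we shrink $\Sigma$ so that every $R_x$ is injective. By (6),
$$\eta\cdot\phi(x)=\rho_j\,R_x\eta\quad(\eta\in\mathfrak m_j),\qquad \mathfrak k\cdot\phi(x)=0.\tag{7}$$
So $\Sigma\cap Y^\circ=\{\rho_p\ne0\}$, and $Y^\circ$ is open and dense.

## 4. Proof of Theorem A

Put $E_x=R_x\mathfrak m$. By (7), this equals $\mathfrak g\cdot\phi(x)$ when $\rho_p\ne0$. Translation in a tube chart extends $E$ smoothly to a neighbourhood of $q$. Since $Y^\circ$ is dense, these local extensions agree on overlaps and define an invariant subbundle.

For $X\in T_x\Sigma$, write the orthogonal projection of $T\phi(X)$ onto $E_x$ as $R_x\alpha(X)$. This defines a smooth $\mathfrak m$-valued 1-form $\alpha=\alpha_0+\dots+\alpha_p$. By (7), the mechanical connection on $\Sigma\cap Y^\circ$ is $\sum_j\alpha_j/\rho_j$. The next lemma shows that the poles cancel.

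**Lemma 2.** *If $1\le l\le j\le p$ and $r_l(x)=0$, then $\alpha_j(X)=0$ for all $X\in T_x\Sigma$.*

*Proof.* By continuity, we may assume $r_i(x)\ne0$ for all $i>l$. Put $H=K_{l-1}^0$. By (6), $H$ fixes $z_0,\dots,z_{l-1}$ at $x$. In particular it fixes $\phi(x)$. So its linear action on $T_{\phi(x)}M=\mathfrak m_0\oplus S_0$ is orthogonal for the Riemannian metric at $\phi(x)$. All inner products in this proof refer to that metric.

Each $\mathfrak m_i$ with $i<l$ is $H$-invariant. Therefore
$$E'=R_x(\mathfrak m_0\oplus\dots\oplus\mathfrak m_{l-1})$$
is $H$-invariant, and the orthogonal projection $Q$ onto $(E')^\perp$ commutes with $H$.

For $i\ge l$ and $\eta\in\mathfrak m_i$, (6) gives $\eta z_l=r_{l+1}\cdots r_i\,\eta z_i$, and the scalar factor is nonzero. Also $\mathfrak kz_l=0$. Hence
$$E_x=E'+\mathfrak hz_l.$$

Differentiate (6) with $i=0$, and use $\rho_l(x)=0$. This gives $T\phi(X)=v+\lambda z_l$, where $v$ is $H$-fixed and $\lambda=d\rho_l(X)$. For $\eta\in\mathfrak h$,
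$$\langle Q\,T\phi(X),\eta z_l\rangle=\langle Qv,\eta z_l\rangle+\lambda\langle Qz_l,\eta Qz_l\rangle=0,$$
because $\eta$ is skew-adjoint and $\eta Qv=0$. So $Q\,T\phi(X)$ is orthogonal to all of $E_x$. The projection of $T\phi(X)$ onto $E_x$ is therefore $(1-Q)T\phi(X)$, which lies in $E'$. ∎

The coefficients of $\alpha_j$ vanish on each of the hyperplanes $r_1=0,\dots,r_j=0$. Applying Hadamard's lemma $j$ times shows that $a_j=\alpha_j/\rho_j$ is smooth. Put $a=\sum a_j$ and
$$\mathcal H_x=\{X-a(X)\cdot x:X\in T_x\Sigma\}.$$
This is a complement of the orbit in $T_xY$. By (7),
$$T\beta\bigl(X-a(X)\cdot x\bigr)=T\phi(X)-R_x\alpha(X)\in E_x^\perp.\tag{8}$$

On $Y^\circ$, any complement with this property must be the orthogonal complement of the orbit inside the corresponding stratum of $M$. Translation and density therefore give a unique global invariant $\mathcal H$. Every step preserves analyticity. ∎

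## 5. Proof of Theorem B

**Reduced variables.** The condition $\gamma^{-1}\dot\gamma\in\mathfrak m$ defines a principal connection on the $K$-bundle $G\times\Sigma\to G\times_K\Sigma$. So a curve $\hat c$ in $G\cdot\Sigma$ can be written as $\hat c=\gamma\cdot x$ with $\gamma^{-1}\dot\gamma\in\mathfrak m$, uniquely up to a constant element of $K$. Put
$$\xi=\gamma^{-1}\dot\gamma+a(\dot x).\tag{9}$$
Then
$$\gamma^{-1}\dot{\hat c}=\bigl(\dot x-a(\dot x)\cdot x\bigr)+\xi\cdot x$$
is the decomposition into horizontal and vertical parts. The $(n-1)$-jets of such pairs $(\gamma,x)$ are parametrized by $(\gamma(t),\mathbf z(t))$. Hence $K$-orbits of $\mathbf z$ correspond bijectively to points of $J^{n-1}(G\cdot\Sigma)/G$.

**Reduced equations.** Let $c=\gamma\cdot\phi(x)$. Put $X_k=\gamma^{-1}\nabla_t^{k-1}\dot c$, a vector field along $\phi(x(t))$. Let $\Pi_x$ be the orthogonal projection onto $E_x^\perp$. By (5), (7) and (8), $X_1=A_x\dot x+B_x\xi$, where
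$$A_x\dot x=\Pi_x\Bigl(\sum_{j=1}^p\rho_{j-1}\dot r_jz_j+\sum_{j=0}^p\rho_j\dot y_j\Bigr),\qquad B_x\xi=\sum_{j=0}^p\rho_jR_x\xi_j.$$
Since $\nabla$ is invariant and torsion-free,
$$X_{k+1}=\nabla_tX_k+\nabla_{X_k}\mu_M,\qquad\mu=\xi-a(\dot x),$$
where $\mu$ is held fixed in the second term. By induction, $X_k-A_xx^{(k)}-B_x\xi^{(k-1)}$ is a smooth function of $x,\dots,x^{(k-1)},\xi,\dots,\xi^{(k-2)}$.

The jet $\gamma^{-1}j^{n-1}c$ and the difference $D^{n-1}\xi-\xi^{(n-1)}$ are smooth functions of $\mathbf z$. Because $F$ is equivariant, (1) is therefore equivalent at every time to
$$A_xx^{(n)}+B_xD^{n-1}\xi=\Phi(\mathbf z),\tag{10}$$
with $\Phi$ smooth.

By (4), the map
$$(\lambda,v,w,\eta)\mapsto\Pi_x\Bigl(\sum\lambda_jz_j+\sum v_j+w\Bigr)+R_x\eta$$
from $\mathbb R^p\times\prod V_j\times W_p\times\mathfrak m$ to $T_{\phi(x)}M$ is an isomorphism at $x=0$. After shrinking $\Sigma$, it is an isomorphism for all $x$. Let $(f^r,f^y,f^\perp,f^\xi)$ be the preimage of $\Phi$. Then (10) is exactly (2). Over an open stratum $W_p=0$, so the last equation is absent.

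**Parts 1 and 2.** By the preceding computation, a resolvable solution gives a reduced solution.

Suppose two resolvable solutions have the same image in $J^{n-1}Y/G$ at one time. Applying $\beta$ shows that their $(n-1)$-jets at that time differ by an element of $G$. By uniqueness for (1), the solutions differ by that element, and so do their lifts. This proves injectivity.

Conversely, let $(x,\xi)$ solve (2), with $\rho_p\neq0$ for a dense set of times. Equations of the form $b^{-1}\dot b=\mu(t)$ are solvable on the whole interval where $\mu$ is defined. Solve (3) and put $\gamma=gb$. Then $\gamma^{-1}\dot\gamma=\xi-a(\dot x)\in\mathfrak m$, which is (9). Hence $c=\gamma\cdot\phi(x)$ solves (1), and it is resolvable with lift $\gamma\cdot x$. The curve $b\cdot x$ is tangent to $\mathcal H$, so $h$ is horizontal.

Given a reduced solution on $I$, perform this construction on a locally finite chain of intervals covering $I$, in which only consecutive intervals meet. By injectivity, consecutive local solutions and their lifts differ on the overlap by a constant element of $G$. Translating them successively gives a resolvable solution on $I$. This proves surjectivity. The injectivity argument now also shows that a reduced solution is determined by one value.

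**Part 3.** Fix an inner product on $\mathfrak g$. Let $\Xi(t)\perp\mathfrak g_{\hat c(t)}$ be the unique element for which $\Xi(t)\cdot\hat c(t)$ is the vertical part of $\dot{\hat c}(t)$. The orbit dimension is constant along $\hat c$, so $\Xi$ is smooth. Solve $\dot gg^{-1}=\Xi$ on $I$. Then $g^{-1}\hat c$ is tangent to $\mathcal H$, and $h=g^{-1}c$ is horizontal. If the action, the metric and $\hat c$ are analytic, so are $g$ and $h$.

For uniqueness, note first that $K^0$ fixes $\Sigma$ pointwise and preserves $\mathcal H$ and $\mathfrak m$. So the values of $a$ commute with $\mathfrak k$. Along a curve tangent to $\mathcal H$ we have $\gamma^{-1}\dot\gamma=-a(\dot x)$. Its isotropy algebra $\mathrm{Ad}_\gamma\mathfrak k$ is therefore constant.

Now let $c=g_1h_1=g_2h_2$ be two smooth factorizations. The curves $\hat h_i=g_i^{-1}\hat c$ are tangent to $\mathcal H$ while in $Y^\circ$, hence always. Put $u=g_2^{-1}g_1$. From $\hat h_2=u\hat h_1$ we see that $u^{-1}\dot u$ lies in the constant isotropy algebra of $\hat h_1$. So $u(t_0)^{-1}u(t)$ fixes $\hat h_1$, and $h_2=u(t_0)h_1$. ∎

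## 6. Proofs of Theorem C(a) and Corollary D

**Lemma 3.** *Non-flat smooth curves are resolvable. For an analytic action, analytic curves are resolvable, with analytic lift.*

*Proof.* Suppose $c$ has a smooth, respectively analytic, lift $c_d$ to $M_d$, and $\dim G\cdot c(t)\ge d$ outside a closed discrete set $T_d$. This holds for $d=0$. If $c_d$ is contained in $Y_d$, it lies in $Y^\circ$ outside $T_d$, and we are done.

Otherwise we claim that $c_d$ has only finite-order contact with $Y_d$. In the analytic case this follows from the identity theorem.

In the non-flat case, let $Y'$ be a component of $Y_d$ met by $c_d$. It has positive codimension, since otherwise it would be open and closed in $M_d$ and would contain $c_d$. So $\beta(Y'\cap Y^\circ)$ consists of singular points. The singular set is closed, so the same is true of $\beta(Y')$.

Write $Y'$ as $\{w=0\}$ in local coordinates. Suppose $w(c_d(t))$ vanished to infinite order at $t_0$. Setting $w=0$ would give a germ in $Y'$ with the same Taylor series as $c_d$. Its image in $M$ would contradict non-flatness. This proves the claim.

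At each time of contact we thus have $w(c_d(t))=(t-t_0)^ku(t)$ with $u(t_0)\ne0$. The line $\mathbb Ru(t)$ defines a smooth, respectively analytic, lift $c_{d+1}$ to the blow-up. The inductive hypothesis holds with $T_{d+1}=T_d\cup c_d^{-1}(Y_d)$. The process ends because $M_d$ is eventually empty. ∎

Theorem C(a) follows from Lemma 3 and the proof of Theorem B(3).

*Proof of Corollary D.* By [PR, Theorem 4], every analytic curve in $\pi(V)$ has a global analytic lift $c$ to $V$. By Theorem C(a), $c=g\cdot h$ with $h$ analytic and horizontal. This $h$ is the required lift.

For uniqueness, choose a time at which the isotropy group of $h$ has least dimension and, subject to that, fewest components. By the slice theorem, the orbit type of $h$ is constant near that time. On that subinterval, two horizontal lifts are horizontal lifts of the same curve under the Riemannian submersion from an orbit type stratum to its quotient. They therefore differ there by a constant element of $G$. By analyticity they do so everywhere. ∎

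## 7. Proof of Theorem C(c)

**Lemma 4.** *Let $L\subset G$ be a compact subgroup and $m\in M^L$. The normal space at $m$ of the $N(L)$-orbit in $M^L$ is $(S_m)^L$. The point $m$ is regular for $N(L)$ acting on $M^L$ if and only if $(\mathfrak g_m)^L$ acts trivially on $(S_m)^L$.*

*Proof.* If $\mu$ is in the Lie algebra of $N(L)$, then $\mu-\mathrm{Ad}_\kappa\mu\in\mathfrak l$ for all $\kappa\in L$. Averaging over $L$ shows that this Lie algebra is $\mathfrak l+\mathfrak g^L$. So the orbit has tangent space $\mathfrak g^L\cdot m=(\mathfrak g\cdot m)^L$, and the isotropy algebra is $\mathfrak l+(\mathfrak g_m)^L$. Both assertions now follow from $T_mM^L=(\mathfrak g\cdot m)^L\oplus(S_m)^L$. ∎

**Lemma 5.** *Let $v\in P$ lie over $m$, and put $L=G_v$.*

1. *For each $e\in(T_mM)^L$ there is $F_e\in\mathcal F_n$ with $F_e(v)=e$.*
2. *For each $X\in(T_vP)^L$ not in $\mathfrak g\cdot v$, there is a smooth invariant function $\tau$ on $P$ with $\tau(v)=0$ and $d\tau(X)=1$.*
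3. *Every point of $P^L$ near $v$ has isotropy group $L$.*

*Proof.* Take a slice at $v$.

For 1, choose a compactly supported section of the pull-back of $TM$ over the slice, with value $e$ at $v$. Average it over $L$, and extend it by equivariance and by zero.

For 2, the slice component $X'$ of $X$ is nonzero and $L$-fixed. For an $L$-invariant inner product, multiply $\langle X',\cdot\rangle/|X'|^2$ by an invariant cutoff and extend in the same way.

For 3, the isotropy group contains $L$ and is conjugate to a subgroup of $L$. It therefore has the same dimension and number of components as $L$, and equals $L$. ∎

**(i) ⇒ (ii).** Let $c$ be a solution and $L=L_c$. By Lemma 3, it suffices to show that $c$ is non-flat for the action of $N(L)$ on $M^L$.

Suppose a smooth germ $\tilde c$ in the singular set of this action has the same Taylor series as $c$ at $t_0$. By Lemma 5(3), $j^{n-1}\tilde c(t)$ has isotropy group $L$ on an interval around $t_0$. In that interval choose $t_1$ so that $K=G_{\tilde c(t_1)}$ has least dimension and, subject to that, fewest components. Put $m=\tilde c(t_1)$.

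In a tube chart for $G$ at $m$, write $\tilde c(t)=\exp(\mu(t))\cdot s(t)$. The isotropy group of $s(t)$ is contained in $K$, so by minimality it equals $K$. The chart is $K$-equivariant. Hence the isotropy group $L$ of $j^{n-1}\tilde c(t_1)$ is the common stabilizer in $K$ of the vectors
$$u_i=\mu^{(i)}(t_1)\cdot m,\qquad 1\le i\le n-1.$$
By $(C_n)$ and Lemma 4, $m$ is regular in $M^L$. This contradicts the choice of $\tilde c$.

**(ii) ⇒ (iii).** Apply Theorem B(3) in $M^{L_c}$, and then Lemma 4.

**(iii) ⇒ (i).** Suppose $(C_n)$ fails for $m$ and $u_1,\dots,u_{n-1}$, with common stabilizer $L$. Choose $\eta\in(\mathfrak g_m)^L$ and $w\in(S_m)^L$ with $\eta w\ne0$. Put $K=G_m$, and write $u_i=\xi_i\cdot m$ with $\xi_i$ in a $K$-invariant complement of $\mathfrak k$. If all the $u_i$ vanished, we would have $L=K$ and $\eta w=0$. So after reordering, $u_1\ne0$.

Let $\mathrm{Exp}$ be the Riemannian exponential map. For small $t$, define
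$$\mu(t)=\sum_{i=1}^{n-1}t^i\xi_i+\lambda t^2\xi_1,\qquad c(t)=\exp(\mu(t))\cdot\mathrm{Exp}_m\bigl(e^{-1/t^2}\exp(\eta/t)\,w\bigr),$$
with $c(0)=m$. The argument of $\mathrm{Exp}_m$ is smooth and vanishes to infinite order at $0$. So $c$ is a smooth curve in $M^L$. The tube chart shows that $v=j^{n-1}c(0)$ has isotropy group exactly $L$.

The derivative of $|\dot c|^2$ at $0$ is a constant plus $4\lambda|u_1|^2$. Choose $\lambda\in\mathbb R$ so that it is nonzero.

*The curve $c$ solves an invariant system.* Let $e$ run through a basis of $T_mM^L$, and take $F_e$ from Lemma 5. For small $t$, the vectors $F_e(j^{n-1}c(t))$ form a basis of $T_{c(t)}M^L$. Also $|\dot c(t)|^2$ is a local coordinate on the time axis. So there are $\chi_e\in C^\infty(\mathbb R)$ such that, near $0$,
$$\nabla_t^{n-1}\dot c=\sum_e\chi_e(|\dot c|^2)\,F_e(j^{n-1}c).$$
The right-hand side defines an element of $\mathcal F_n$.

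*The curve $c$ has no factorization.* Suppose $c=g\cdot h$ as in (iii). Put $h_0(t)=\mathrm{Exp}_m(e^{-1/t^2}w)$. This curve is horizontal, since a geodesic normal to one orbit is normal to every orbit it meets. By the slice theorem,
$$\iota:G/K_w\times(0,\varepsilon)\to M,\qquad\iota(\gamma K_w,t)=\gamma\cdot h_0(t),$$
is an embedding for small $\varepsilon$. Thus $h(t)=\iota(u(t),t)$ for a $C^1$ curve $u$.

The $t$-direction of $\iota$ is horizontal, and the other directions are tangent to orbits. So $u$ is constant, and $h=\gamma_0h_0$ on $(0,\varepsilon)$ for some $\gamma_0\in G$. It follows that
$$\exp(\eta/t)K_w=\exp(-\mu(t))\,g(t)\,\gamma_0K_w$$
converges as $t\downarrow0$. Hence $\exp(s\eta)w$ has a limit $w_\infty$ as $s\to\infty$. The limit is fixed by $\exp(\mathbb R\eta)$, so $|\exp(s\eta)w-w_\infty|$ is constant, and therefore zero. This contradicts $\eta w\neq0$. ∎

## 8. Proof of Theorem C(b)

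We use a parametric transversality argument. Assume $\dim M>0$. The action on $P$ has countably many orbit types, and reconstructibility is preserved by translating a solution. So it suffices to fix $L$ and find a residual set of systems for which all solutions with $L_c=L$ are reconstructible.

By Lemma 5(3), $P_L=\{v:G_v=L\}$ is open in $P^L=J^{n-1}(M^L)$. Put $k=n\dim M$, so that $\dim P_L\le k$.

**Step 1: the bad jets have large codimension.** Let $Z\subset J^k(M^L)$ be the closure of the set of $k$-jets of smooth germs in the singular set of the $N(L)$-action. In a tube chart, this singular set is a proper algebraic subset. It is therefore a finite union of smooth semialgebraic submanifolds $A_i$ of positive codimension [BCR].

For a smooth curve in $\bigcup A_i$, the preimages of the $A_i$ are finitely many locally closed sets covering the time interval. The union of their interiors is therefore dense. So all $k$-jets of the curve lie in the closure of $\bigcup J^kA_i$.

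The set $\bigcup J^kA_i$ is semialgebraic of codimension at least $k+1$, and closure does not increase semialgebraic dimension [BCR, §2.8]. Thus $Z$ is contained in countably many submanifolds of codimension at least $k+1$.

**Step 2: the jets can be varied freely.** The set
$$\mathcal O=\{(v,F)\in P_L\times\mathcal F_n:\Gamma_F(v)\notin\mathfrak g\cdot v\}$$
is open, because $\dim\mathfrak g\cdot v$ is constant on $P_L$. Let $\Psi(v,F)\in J^k(M^L)$ be the $k$-jet at $0$ of the solution with initial jet $v$. In coordinates, $\Psi$ is a smooth function of $v$ and of finitely many derivatives of $F$ at $v$. Its truncation to order $n-1$ is $v$.

Fix $(v_0,F_0)\in\mathcal O$, with $v_0$ over $m$. Apply Lemma 5 with $X=\Gamma_{F_0}(v_0)$. Let $\Lambda\subset\mathcal F_n$ be spanned by the maps $\tau^iF_e$, where $0\le i\le k-n$ and $e$ runs through a basis of $T_mM^L$.

Vary $F_0$ in the direction $\tau^iF_e$. The first variation $\delta c$ of the solution satisfies a linear equation of order $n$, with zero initial data and inhomogeneous term $t^ie+O(t^{i+1})$. Hence
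$$\delta c^{(j)}(0)=0\quad(j<n+i),\qquad\delta c^{(n+i)}(0)=i!\,e.$$
This triangular form shows that $d\Psi$ is surjective on $T_{v_0}P_L\oplus\Lambda$. By continuity, the same holds at every point of an open neighbourhood $\mathcal V\times\mathcal U\subset\mathcal O$ of $(v_0,F_0)$.

**Step 3: the bad systems form a meagre set.** Let $C\subset\mathcal V$ be a compact neighbourhood of $v_0$. The set
$$\mathcal B=\{F\in\mathcal U:\Psi(v,F)\in Z\text{ for some }v\in C\}$$
is closed in $\mathcal U$.

For any $F\in\mathcal U$, the map $(v,\lambda)\mapsto\Psi(v,F+\lambda)$ is a submersion for $v\in\mathcal V$ and small $\lambda\in\Lambda$. By Step 1, the preimage of $Z$ lies in countably many submanifolds of dimension at most
$$k+\dim\Lambda-(k+1)<\dim\Lambda.$$
Its projection to $\Lambda$ has measure zero. So $F+\lambda\notin\mathcal B$ for arbitrarily small $\lambda$, and $\mathcal B$ is nowhere dense.

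Countably many of the sets $\operatorname{int}C\times\mathcal U$ cover $\mathcal O$. Therefore, for $F$ in a residual set, $\Psi(v,F)\notin Z$ whenever $(v,F)\in\mathcal O$.

**Step 4: conclusion.** Let $c$ be a solution of such an $F$, with $L_c=L$. If $(j^{n-1}c(t),F)\in\mathcal O$ for all $t$, then $c$ is non-flat in $M^L$, and Lemma 3 applies.

Otherwise $\Gamma_F(v)=\mu\cdot v$ at some $v=j^{n-1}c(t_0)$. By averaging, we may take $\mu\in\mathfrak g^L$. Uniqueness for (1) gives $c(t)=\exp((t-t_0)\mu)\cdot c(t_0)$. This curve lies in one $N(L)$-orbit, so it is resolvable in $M^L$. ∎

## 9. Examples

**The poles in (2) do occur.** For $SO(2)$ acting on the Euclidean plane, $Y$ is a point together with a Möbius band. For $n=2$, the equations (2) on the band are
$$\ddot r=r\xi^2+F_{\rm rad},\qquad r\dot\xi=-2\dot r\xi+F_{\rm ang},$$
where $r$ is a signed radius. The reconstruction equation is $\dot\theta=\xi$.

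**Abelian symmetry.** If $G^0$ is abelian, then $G_m^0$ fixes $\mathfrak g\cdot m$ pointwise. So $L\supset G_m^0$ in $(C_n)$, and the condition holds for every $n$. All solutions of all smooth invariant systems are reconstructible. The same is true for any action whose orbit dimension is locally constant.

**Many bodies in space.** Let $M=\mathbb R^3\otimes\mathbb R^\nu$ with $\nu\ge2$. This is the configuration space of $\nu+1$ bodies with fixed centre of mass. Take $G=O(3)$ or $G=SO(3)$.

Condition $(C_n)$ is automatic at $0$, where $L=G$, and at non-collinear configurations, where $\mathfrak g_m=0$. At a collinear configuration $m=e\otimes f\neq0$, we have
$$\mathfrak g_m=\mathfrak{so}(e^\perp),\qquad \mathfrak g\cdot m=e^\perp\otimes f,\qquad S_m\supset e^\perp\otimes f^\perp.$$

* For $O(3)$, the stabilizer of a nonzero $u_1$ is generated by a reflection, which acts by $-1$ on $\mathfrak g_m$. So $(C_2)$ holds. Every solution of every smooth $O(3)$-invariant second-order system is reconstructible, through collinear configurations and through total collision.
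* For $SO(3)$, that stabilizer is trivial, so $(C_2)$ fails. Some smooth rotation-invariant second-order three-body system has a solution with no factorization as in Theorem C(c)(iii). By parts (a) and (b), this cannot happen for analytic or generic systems.
* For $O(3)$, two independent vectors $u_1,u_2$ have trivial common stabilizer, so $(C_3)$ fails. The criterion therefore depends on the order of the system.

## References

[A] M. M. Alexandrino, *Desingularization of singular Riemannian foliation*, arXiv:0907.0903.

[AKLM] D. Alekseevsky, A. Kriegl, M. Losik, P. W. Michor, *Lifting smooth curves over invariants for representations of compact Lie groups*, arXiv:math/9801029.

[AM] P. Albin, R. Melrose, *Resolution of smooth group actions*, arXiv:1012.5765.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[CM] M. Crampin, T. Mestdag, *Reduction and reconstruction aspects of second-order dynamical systems with symmetry*, arXiv:0807.0156.

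[CMR] H. Cendra, J. E. Marsden, T. S. Ratiu, *Lagrangian Reduction by Stages*, Mem. Amer. Math. Soc. 152, 2001.

[DK] J. J. Duistermaat, J. A. C. Kolk, *Lie Groups*, Springer, 2000.

[F] M. J. Field, *Equivariant dynamical systems*, Trans. Amer. Math. Soc. 259 (1980).

[GHR] F. Gay-Balmaz, D. D. Holm, T. S. Ratiu, *Higher order Lagrange–Poincaré and Hamilton–Poincaré reductions*, Bull. Braz. Math. Soc. 42 (2011).

[H] S. Hochgerner, *Singular cotangent bundle reduction and spin Calogero–Moser systems*, arXiv:math/0411068.

[HR] S. Hochgerner, A. Rainer, *Singular Poisson reduction of cotangent bundles*, arXiv:math/0508455.

[IY] T. Iwai, H. Yamaoka, *Stratified reduction of classical many-body systems with symmetry*, RIMS Kôkyûroku 1408 (2004).

[L] A. Lytchak, *Geometric resolution of singular Riemannian foliations*, arXiv:0904.2019.

[LNO] D. Lewis, N. Nigam, P. J. Olver, *Connections for general group actions*, arXiv:math/0309234.

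[MC] T. Mestdag, M. Crampin, *Invariant Lagrangians, mechanical connections and the Lagrange–Poincaré equations*, arXiv:0802.0146.

[PR] A. Parusiński, A. Rainer, *Lifting differentiable curves from orbit spaces*, arXiv:1406.2485.

[PRO] M. Perlmutter, M. Rodríguez-Olmos, *On singular Poisson Sternberg spaces*, arXiv:0803.2180.

[R] P. Ramacher, *Singular equivariant asymptotics and Weyl's law*, J. Reine Angew. Math. 716 (2016).

[W] A. G. Wasserman, *Simplifying group actions*, Topology Appl. 75 (1997).
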